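\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theor]{Definition}
\newtheorem{example}[theor]{Example}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\Of{{\mathcal O}}
\def\Df{{\mathcal D}}
\def\Gf{{\mathcal G}}
\def\Hf{{\mathcal H}}
\def\mm{{\mathfrak m}}
\def\div{\operatorname{div}}
\def\Div{\operatorname{Div}}
\def\WDiv{\operatorname{WDiv}}
\def\Cl{\operatorname{Cl}}
\def\As{\operatorname{Ass}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\GL{\operatorname{GL}}
\def\ord{\operatorname{ord}}

\begin{document}
\title[Greatest common divisors and Cox rings]{Greatest common divisors, Cox rings
and automorphisms of affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

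\begin{abstract}
We give a short proof of the universal property of the Cox realization of an affine
variety, due to Arzhantsev and Gaifullin, and of the theorem on semigroups behind it.
The required map of semigroups is written as a greatest common divisor, and its
properties follow from one identity. The lifting of automorphisms to the Cox ring and
the description of the Cox ring of a finite linear quotient become corollaries. We also
prove their theorem on a wild automorphism of the quadratic cone by applying the chain
rule to a $2\times 2$ minor of the Jacobian matrix.
\end{abstract}
\maketitle

\section{Introduction}\label{sintro}

Let $X$ be an irreducible normal affine variety over an algebraically closed field $\KK$
of characteristic zero, with $\KK[X]^\times=\KK^\times$ and a finitely generated class
group $\Cl(X)$. Unique factorization may fail in $\KK[X]$, but it holds for homogeneous
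elements of the Cox ring $R(X)$, a $\Cl(X)$-graded algebra whose component of degree
zero is $\KK[X]$; see \cite{Cox} and \cite{ADHL}. I.V.~Arzhantsev and S.A.~Gaifullin
proved that $R(X)$ is the smallest such algebra: it embeds into the algebra of functions
on any factorially graded variety with quotient $X$, provided that the quotient map
contracts no divisors \cite[Th.~4.1]{AG}. They derived this universal property from an
extension theorem for the divisor theory of an abstract semigroup \cite[Th.~7.3]{AG}.
Our main aim is a simpler proof of these two statements, in their original generality.

The difficult part is the theorem on semigroups. The proof in \cite{AG}, the only one
we know for this statement, matches the primes of two free semigroups and then controls
their multiplicities through five lemmas. We define the extension of a map $\alpha$ on
all divisors at once:
$$
\beta(d)=\gcd\{\alpha(a)\ :\ d\ \text{divides}\ a\}.
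$$
The rule $\gcd(BC)=\gcd(B)\gcd(C)$ shows in a few lines that $\beta$ is a homomorphism,
and neither primes nor multiplicities have to be followed. This argument occupies the
appendix, which is independent of the rest of the text. In Section~\ref{suniv} the
embedding of the Cox ring is obtained from $\beta$ by one more formula.

Treating a divisor as the greatest common divisor of its multiples is a classical idea,
see \cite[Ch.~III]{BS} and \cite{HK}; the formula for $\beta$ is modelled on the
extension of ideals. Extensions of homomorphisms in the setting of divisor theories were
studied by L.~Skula \cite{Sk}. For Krull domains, $\beta$ is the pull-back of divisors
under P.~Samuel's condition PDE \cite[\S 6]{Fo}, and \cite{AG} mentions, without details,
that the geometric theorem can also be reached by pulling back line bundles. Our passage
from divisors to rings is the one commonly used to compare two constructions of the Cox
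ring \cite[Sec.~1.4.3]{ADHL}; see also \cite[Sec.~3]{HM}. The reduction of the universal
property to semigroups is taken from \cite{AG}.

Two further theorems of \cite{AG} are deduced from the universal property in
Sections~\ref{slift} and~\ref{sfin}. Their original proofs are already short, and the
gain is in the prerequisites. The lifting of automorphisms \cite[Th.~5.1]{AG} needs no
separate study of the kernel and no appeal to the independence of $R(X)$ of choices. The
Cox ring of a finite linear quotient \cite[Th.~3.1]{AG} is found without the
Chevalley--Shephard--Todd theorem and without linearized line bundles.

Finally, \cite[Th.~6.1]{AG} asserts that Anick's automorphism induces a wild automorphism
of the three-dimensional quadratic cone. There a hypothetical decomposition is modified
factor by factor, four error terms are estimated by induction, and a map with Jacobian
$1-y_1y_3+\dots$ results. In Section~\ref{swild} we observe that $1-y_1y_3$ is a minor of
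the Jacobian matrix of Anick's automorphism itself, while for tame automorphisms of the
cone this minor is constant up to terms of order four. Terms of low order are a familiar
source of obstructions to tameness: see \cite{Tr} for graded automorphisms in three
variables, and \cite{SU} for the use of the divergence. A similar automorphism of the
smooth quadric was treated by S.~Lamy and S.~V\'en\'ereau \cite{LV} by means of degree
estimates.

No result of \cite{AG} is used in the proofs below.

\section{Divisors and the Cox ring}\label{scox}

We keep the assumptions on $X$ made above. Choose a finitely generated subgroup
$K\subseteq\WDiv(X)$ mapping onto $\Cl(X)$, with kernel $K^0$, and a homomorphism
$K^0\to\KK(X)^\times$, $E\mapsto F_E$, with $\div(F_E)=E$. Let $\Of(X,D)$ consist of zero
and of the rational functions $f$ with $\div(f)+D\ge0$. The {\it Cox ring} $R=R(X)$ is
the algebra $\bigoplus_{D\in K}\Of(X,D)\,t^D$ modulo the relations
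\begin{equation}\label{erel}
f\,t^{D+E}=fF_E\,t^D,\qquad D\in K,\ E\in K^0,\ f\in\Of(X,D+E).
\end{equation}
It is graded by $\Cl(X)$, and $\Of(X,D)\,t^D$ maps isomorphically onto $R_{[D]}$ for
every $D\in K$. An element $n$ of the {\it N\'eron--Severi quasitorus}
$N=\Hom(\Cl(X),\KK^\times)$ acts on $R_u$ as the scalar $n(u)$. When $R$ is finitely
generated, the morphism $q\colon\overline X=\Spec R\to X$ is called the {\it Cox
realization} of $X$.

\begin{de}
An algebra $A$ graded by an abelian group $M$ is {\it factorially graded} if its nonzero
homogeneous elements, taken up to scalar factors, form a free commutative semigroup under
multiplication. This semigroup is denoted by $\As(A)$.
\end{de}

In particular, as in \cite{AG}, all homogeneous units of $A$ are constants. The map
$\Div(ft^D)=\div(f)+D$ identifies $\As(R)$ with the free semigroup $\WDiv(X)_+$ of
effective divisors, so $R$ is factorially graded. Let $\Gamma\subseteq\WDiv(X)_+$ be the
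subsemigroup of principal divisors; it consists of the nonzero regular functions up to
scalars.

\begin{lemma}\label{ldiv}
The inclusion $\Gamma\subseteq\WDiv(X)_+$ is a divisor theory in the sense of
Definition~\ref{ddiv}. Every class $u\in\Cl(X)$ contains an effective divisor, that is,
$R_u\ne0$.
\end{lemma}

\begin{proof}
A difference of principal divisors is principal, which gives the first axiom. Let $D$ be
effective, and let a prime divisor $P$ have multiplicity $k\ge0$ in $D$. Take
$a\in\KK[X]$ of order one along $P$, and $b\in\KK[X]$ vanishing on all other components
of $D$, but not on $P$. For large $m$ we have $\div(a^kb^m)\ge D$, with equality along
$P$. So $D$ is the minimum of the elements of $\Gamma$ lying above it, which gives the
second axiom. Moreover, $\div(a^kb^m)-D$ is an effective divisor of class $-[D]$. Hence
the classes of effective divisors form a group, and this group is $\Cl(X)$.
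\end{proof}

\section{The universal property}\label{suniv}

Let a quasitorus $Q$ act on an irreducible affine variety $Z$, so that $\KK[Z]$ is graded
by the character group of $Q$, and let $\pi\colon Z\to Z/\!/Q$ be the quotient map. The
action is {\it uncontracting} if $\overline{\pi(E)}$ has codimension at most one for
every prime divisor $E\subset Z$.

\begin{theor}[{\cite[Th.~4.1]{AG}}]\label{tuniv}
Assume that $Z$ is normal, $\KK[Z]$ is factorially graded, the action is uncontracting,
and $X=Z/\!/Q$ has a Cox realization $q\colon\overline X\to X$. Then there are a
surjective homomorphism $\mu\colon Q\to N$ and a dominant morphism
$\nu\colon Z\to\overline X$ with
$$
q\circ\nu=\pi,\qquad \nu(gz)=\mu(g)\nu(z)\quad (g\in Q,\ z\in Z).
$$
These conditions determine $\mu$ uniquely, and $\nu$ up to the action of an element of
$Q$ on~$Z$.
\end{theor}

We prove an algebraic version, in which $R$ need not be finitely generated. A {\it graded
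embedding} of $R$ into an $M$-graded algebra $A$ is an injective algebra homomorphism
$\psi$ with $\psi(R_u)\subseteq A_{\iota(u)}$ for some injective homomorphism
$\iota\colon\Cl(X)\to M$. Since all $R_u$ are nonzero, $\psi$ determines $\iota$.

\begin{prop}\label{puniv}
Let $A$ be a factorially graded algebra and $\delta\colon\KK[X]\to A_0$ be an isomorphism
with the following property:
\begin{enumerate}
\item[(C)] if no prime divisor of $X$ lies in the zero sets of all members of a nonempty
family of nonzero functions $f_i\in\KK[X]$, then the elements $\delta(f_i)$ have no
common nonconstant homogeneous factor.
\end{enumerate}
Then $\delta$ extends to a graded embedding $\psi\colon R\to A$. Any other such extension
equals $\psi\circ n$ with $n\in N$.
\end{prop}

\begin{proof}
{\it Existence.}\ Identify $\KK[X]$ with $A_0$ by $\delta$. The resulting embedding
$\alpha\colon\Gamma\to\As(A)$ satisfies the conditions of Theorem~\ref{tsemi}: $(*)$
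follows by comparing degrees, and $(**)$ is (C). So $\alpha$ extends to an embedding
$\beta\colon\WDiv(X)_+\to\As(A)$.

Invert all nonzero homogeneous elements of $A$, and let $\Hf\supseteq\KK(X)^\times$ be the
multiplicative group they generate. Then $\beta$ extends to a homomorphism
$\WDiv(X)\to\Hf/\KK^\times$ sending $\div(f)$ to the class of $f$. Thus
$\iota([D])=\deg\beta(D)$ defines a homomorphism $\Cl(X)\to M$. If $D$ is effective and
$\iota([D])=0$, then $\beta(D)$ is the class of some $f\in A_0$, so $D=\div(f)$ by
injectivity of $\beta$. By Lemma~\ref{ldiv}, $\iota$ is injective.

The group $K$ is free, so $\beta|_K$ lifts to a homomorphism $\chi\colon K\to\Hf$. The
homomorphism $K^0\to\KK^\times$, $E\mapsto F_E/\chi(E)$, extends to $K$ because
$\KK^\times$ is divisible. After multiplying $\chi$ by this extension, we have
$\chi(E)=F_E$ on $K^0$. Put
$$
\psi(f\,t^D)=f\,\chi(D).
$$
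For nonzero $f\in\Of(X,D)$ the right-hand side represents $\beta(\div(f)+D)\in\As(A)$, so
it is a nonzero element of $A_{\iota([D])}$. The formula is linear in $f$, is
multiplicative, and respects~\eqref{erel}. As $\iota$ is injective, it defines a graded
embedding extending~$\delta$.

\smallskip
{\it Uniqueness.}\ Another extension $\psi'$ induces a homomorphism $\As(R)\to\As(A)$
extending $\alpha$, which equals $\beta$ by Theorem~\ref{tsemi}. So
$\psi'(r)=c(r)\psi(r)$ with $c(r)\in\KK^\times$ for every nonzero homogeneous $r$. The
function $c$ is multiplicative and equals $1$ in degree zero. Fix a nonzero
$r'\in R_{-u}$. Then $c(r)=c(r')^{-1}$ for all nonzero $r\in R_u$. Hence $c$ depends only
on the degree and is an element of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tuniv}]
Take $A=\KK[Z]$ and $\delta=\pi^*$. A nonconstant homogeneous element of $A$ is not
invertible, so it vanishes on a prime divisor $E\subset Z$. If it divides all
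$\pi^*(f_i)$, then the nonzero functions $f_i$ vanish on $\overline{\pi(E)}$, which must
be a prime divisor since the action is uncontracting. This proves~(C).

A morphism $\nu$ is dominant if and only if $\nu^*$ is injective, and $\mu$ is surjective
if and only if the dual map $\iota$ of character groups is injective. So the pairs
$(\mu,\nu)$ in question correspond to the graded embeddings $\nu^*$ extending $\pi^*$.
By Proposition~\ref{puniv}, such a pair exists, and any other one is $(\mu,n\circ\nu)$
with $n\in N$. Finally, $n\circ\nu=\nu\circ g$ for any $g\in\mu^{-1}(n)$.
\end{proof}

\section{Automorphisms of the Cox ring}\label{slift}

Let $\widetilde{\Aut}(R)$ be the group of automorphisms of $R$ that permute the components
$R_u$ according to an automorphism of $\Cl(X)$. We do not require $R$ to be finitely
generated.

\begin{theor}[{\cite[Th.~5.1]{AG}}]\label{tlift}
Restriction to $R_0=\KK[X]$ gives an exact sequence
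$$
1\to N\to\widetilde{\Aut}(R)\to\Aut(X)\to1.
$$
\end{theor}

\begin{proof}
Apply Proposition~\ref{puniv} with $A=R$. Every automorphism $\delta$ of $\KK[X]$
satisfies (C), because it permutes the prime divisors of $X$ and $\As(R)=\WDiv(X)_+$.
For $\delta=\mathrm{id}$ we learn that the graded embeddings $R\to R$ identical on $R_0$
are the elements of $N$, which acts faithfully by Lemma~\ref{ldiv}. This identifies the
kernel. For arbitrary $\delta$, extend $\delta$ and $\delta^{-1}$ to graded embeddings
$\psi$ and $\psi'$. Then $\psi\psi'$ and $\psi'\psi$ lie in $N$, so both $\psi$ and its
map on degrees are invertible. Hence $\psi\in\widetilde{\Aut}(R)$.
\end{proof}

\section{Quotients by finite linear groups}\label{sfin}

Let $V$ be a finite-dimensional vector space, $G\subset\GL(V)$ a finite group, and $H$
the subgroup generated by its pseudoreflections, that is, by the elements whose fixed
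space is a hyperplane. Put $\widetilde H=H\cdot[G,G]$.

\begin{theor}[{\cite[Th.~3.1]{AG}}]\label{tfin}
The Cox realization of $X=V/G$ is the quotient map $V/\widetilde H\to V/G$ by the group
$G/\widetilde H$.
\end{theor}

\begin{proof}
Grade $A=\KK[V]^{[G,G]}$ by the characters of $G$. Its homogeneous elements are the
semiinvariants, so $\As(A)$ is the semigroup of $G$-invariant effective divisors on $V$.
It is freely generated by the sums over orbits of prime divisors. The map
$\pi\colon V\to X$ is finite, so (C) holds, and Proposition~\ref{puniv} gives
$\psi\colon R\to A$. (The group $\Cl(X)$ is finite, since the construction of the
embedding $\iota$ does not use finite generation.)

By uniqueness in Theorem~\ref{tsemi}, $\beta$ is the usual pull-back of divisors. Recall
that the prime divisors $E$ over a prime divisor $P\subset X$ form one $G$-orbit, and that
in characteristic zero $\pi^*P=\sum_E|G_E|\,E$, where $G_E$ is the pointwise stabilizer of
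$E$ \cite[Ch.~I, \S 7]{Se}. So $\psi(R)$ is spanned by the semiinvariants $f$ such that
$|G_E|$ divides $\ord_Ef$ for all $E$.

If $G_E$ is nontrivial, then $E$ is a hyperplane $\{l=0\}$. The group $G_E$ acts on $l$ by
a character, which is faithful as $G$ has no nontrivial unipotent elements. Write
$f=l^kf_1$ with $f_1|_E\ne0$. The $G_E$-semiinvariant $f_1$ is nonzero at a fixed point,
hence is $G_E$-invariant. Thus $|G_E|$ divides $k$ exactly when $G_E$ fixes $f$. The
groups $G_E$ generate $H$, so $\psi(R)=\KK[V]^{\widetilde H}$. Since $G/\widetilde H$
acts faithfully on this algebra, the group $\iota(\Cl(X))$ of its weights is the whole
character group of $G/\widetilde H$.
\end{proof}

\section{A Jacobian minor and the quadratic cone}\label{swild}

The Cox ring of the toric variety $X=\{x_1x_4=x_2x_3\}\subset\KK^4$ is
$R=\KK[y_1,y_2,y_3,y_4]$, where the variables have degrees $1,1,-1,-1$ and
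$$
(x_1,x_2,x_3,x_4)=(y_1y_3,\ y_1y_4,\ y_2y_3,\ y_2y_4),
$$
see \cite{Cox}. An element of $\widetilde{\Aut}(R)$ is {\it elementary} if it is linear,
or if it adds to one variable a polynomial in the other three and fixes those three.
Following \cite{AG}, an automorphism of $X$ is {\it tame} if it is induced by a product of
elementary elements of $\widetilde{\Aut}(R)$, and {\it wild} otherwise.

Put $w=y_1y_4-y_2y_3=x_2-x_3$. The maps
$$
\zeta_s\colon(y_1,y_2,y_3,y_4)\mapsto(y_1,\ y_2+sy_1w,\ y_3,\ y_4+sy_3w),\qquad s\in\KK,
$$
fix $w$ and form a one-parameter subgroup of $\widetilde{\Aut}(R)$. They induce the
automorphisms
$$
\tau_s\colon(x_1,x_2,x_3,x_4)\mapsto
\bigl(x_1,\ x_2+sx_1w,\ x_3+sx_1w,\ x_4+s(x_2+x_3)w+s^2x_1w^2\bigr)
$$
of the cone. Here $\zeta_1$ is Anick's automorphism, and $\tau_{-1}$ is the automorphism
$\tau$ of~\cite{AG}.

\begin{theor}[{cf.\ \cite[Th.~6.1]{AG}}]\label{twild}
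For $s\ne0$ the automorphism $\tau_s$ is wild.
\end{theor}

\begin{proof}
Let $\mm=(y_1,y_2,y_3,y_4)$. Every $\phi\in\widetilde{\Aut}(R)$ preserves or reverses the
grading, so the $\phi(y_i)$ have degrees $\pm1$ and $\phi(\mm)\subseteq\mm$. Cut the
Jacobian matrix $J(\phi)=(\partial\phi(y_i)/\partial y_j)$ into four $2\times2$ blocks.
Two of them have entries of degree zero: the diagonal ones if $\phi$ preserves the
grading, and the other two if it reverses the grading. Call them the {\it main blocks}.
The entries of the remaining blocks have degree $\pm2$, and so lie in $\mm^2$.

Let $\Gf$ be the set of all $\phi\in\widetilde{\Aut}(R)$ for which the determinants of
both main blocks are constant modulo $\mm^4$. By the chain rule,
$$
J(\phi\psi)=\phi(J(\psi))\,J(\phi).
$$
So a main block of $J(\phi\psi)$ has the form $\phi(B)B'+\phi(C)C'$, where $B$ and $B'$
are main blocks of $J(\psi)$ and $J(\phi)$, and the entries of $C$ and $C'$ lie in
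$\mm^2$. Its determinant is $\phi(\det B)\det B'$ modulo $\mm^4$. Hence $\Gf$ is closed
under products. It contains all elementary elements, as their main blocks are constant or
unitriangular. On the other hand, $\zeta_s\notin\Gf$, because its upper left block has
determinant
$$
\begin{vmatrix}1&0\\ s(2y_1y_4-y_2y_3)&1-sy_1y_3\end{vmatrix}=1-sy_1y_3 .
$$

Suppose that $\tau_s$ is induced by a product $\phi$ of elementary elements. Then
$\lambda=\phi^{-1}\zeta_s$ fixes $y_1y_3$ and $y_2y_4$. Each $\lambda(y_i)$ is therefore
an irreducible factor of one of these monomials, and $\lambda$ is linear. Thus
$\zeta_s=\phi\lambda\in\Gf$, a contradiction.
\end{proof}

\section{Appendix. Greatest common divisors in a divisor theory}\label{ssemi}

All semigroups here are commutative, are written multiplicatively, and have a unit $e$,
which is their only invertible element. A nonempty subset $B$ of a free semigroup has a
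greatest common divisor: the exponent of a prime in $\gcd(B)$ is its least exponent in the
elements of $B$. Consequently, for $BC=\{bc: b\in B,\ c\in C\}$ we have
\begin{equation}\label{egcd}
\gcd(BC)=\gcd(B)\gcd(C).
\end{equation}
For a subsemigroup $\Gamma$ of a free semigroup $\Df$ and $d\in\Df$, let
$L(d)=\Gamma\cap d\Df$.

\begin{de}[{\cite[Ch.~III, \S 3]{BS}}]\label{ddiv}
The inclusion $\Gamma\subseteq\Df$ is a {\it divisor theory} if
\begin{enumerate}
\item[(i)] $a=bd$ with $a,b\in\Gamma$ and $d\in\Df$ implies $d\in\Gamma$;
\item[(ii)] $L(d_1)=L(d_2)$ implies $d_1=d_2$.
\end{enumerate}
\end{de}

In a divisor theory every $L(d)$ is nonempty. Otherwise $L(d)=L(d^2)$, so $d=e$, whereas
$e\in L(e)$. Thus for every $d$ there is $d'\in\Df$ with $dd'\in\Gamma$. Further, $d$ and
$\gcd L(d)$ have the same multiples in $\Gamma$, so (ii) gives
\begin{equation}\label{eL}
\gcd L(d)=d.
\end{equation}

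\begin{theor}[{\cite[Th.~7.3]{AG}}]\label{tsemi}
Let $\Gamma\subseteq\Df$ be a divisor theory, $S$ a free semigroup, and
$\alpha\colon\Gamma\to S$ an embedding such that
\begin{enumerate}
\item[$(*)$] $\alpha(a)=\alpha(b)s$ with $a,b\in\Gamma$ and $s\in S$ implies
$s\in\alpha(\Gamma)$;
\item[$(**)$] $\gcd\alpha(C)=e$ for every nonempty $C\subseteq\Gamma$ with $\gcd(C)=e$
in $\Df$.
\end{enumerate}
Then $\alpha$ extends to exactly one homomorphism $\beta\colon\Df\to S$, and $\beta$ is
injective.
\end{theor}

\begin{proof}
{\it Existence.}\ Put $\beta(d)=\gcd\alpha(L(d))$. We claim that
\begin{equation}\label{ekey}
d_1\cdots d_k=a\in\Gamma\quad\Longrightarrow\quad\beta(d_1)\cdots\beta(d_k)=\alpha(a).
\end{equation}
Indeed, by \eqref{egcd} and \eqref{eL} the set $L(d_1)\cdots L(d_k)$ has greatest common
divisor $a$. So it equals $aC$, where $\gcd(C)=e$, and $C\subseteq\Gamma$ by (i). Now
\eqref{egcd} and $(**)$ give
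$$
\beta(d_1)\cdots\beta(d_k)=\gcd\alpha(aC)=\alpha(a)\gcd\alpha(C)=\alpha(a).
$$
For $k=1$, \eqref{ekey} says that $\beta$ extends $\alpha$. Given $d_1$ and $d_2$, choose
$d'$ with $d_1d_2d'\in\Gamma$. The cases $k=2$ and $k=3$ give
$\beta(d_1d_2)\beta(d')=\beta(d_1)\beta(d_2)\beta(d')$. Cancelling $\beta(d')$, we see
that $\beta$ is a homomorphism.

\smallskip
{\it Injectivity.}\ Let $\beta(d_1)=\beta(d_2)$, and choose $d'$ with $a=d_1d'\in\Gamma$.
For every $b\in L(d_2d')$ the element $\alpha(a)=\beta(d_2d')$ divides $\alpha(b)$, so $a$
divides $b$ by $(*)$ and the injectivity of $\alpha$. By \eqref{eL}, $d_1d'$ divides
$d_2d'$. Thus $d_1$ divides $d_2$, and $d_1=d_2$ by symmetry.

\smallskip
{\it Uniqueness.}\ If a homomorphism $\gamma$ extends $\alpha$, then $\gamma(d)$ divides
all elements of $\alpha(L(d))$, and hence divides $\beta(d)$, for every $d$. For
$dd'\in\Gamma$ we have $\gamma(d)\gamma(d')=\beta(d)\beta(d')$, which forces
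$\gamma(d)=\beta(d)$.
\end{proof}

Condition $(*)$ was needed only for injectivity. An example from \cite[Sec.~7]{AG} shows
how \eqref{ekey} breaks down without $(**)$.

\begin{example}
Consider the multiplicative semigroups
$\Gamma=\langle4,6,9\rangle\subset\Df=\langle2,3\rangle$ of positive integers, and let
$\alpha$ send $4,6,9$ to $20,30,45$. The coprime elements $4$ and $9$ acquire the common
factor $5$. Our formula gives $\beta(2)=\gcd(20,30)=10$, and $\beta(2)^2\ne\alpha(4)$.
\end{example}

\end{document}
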